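\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Tori of finite type]{A short route to the spectral curves of a
quaternionic holomorphic torus of finite type.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Jac}{\operatorname{Jac}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

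\begin{document}

\begin{abstract}
McIntosh showed that a conformal torus in the 4-sphere which comes from a
finite type solution of the quaternionic KP hierarchy is controlled by one
singular algebraic curve: this curve determines its periodicity, a curve of
Darboux transforms, and its whole Floquet multiplier spectrum. We give a
short direct proof. In particular, the asymptotic analysis of the multiplier
spectrum, on which the original proof rests, is replaced by the Fredholm
alternative and the integration of one closed 1-form.
\end{abstract}

\maketitle

\section{Introduction.}

A conformally immersed torus in $S^4$ with normal bundle of degree zero
carries a Dirac operator, and there is more than one way to extract a curve
from it. Taimanov \cite{Tai98} used the Floquet multipliers of the operator.
Bohle, Leschke, Pedit and Pinkall \cite{BohLPP} used the Darboux transforms
of the torus. For tori built from finite type solutions of the quaternionic
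KP (QKP) hierarchy there is also the algebraic curve $X$ with which the
construction begins.

McIntosh \cite{McI11} explained how the three are related. The curve $X$ has
a real involution $\rho$ and a marked point $P$. Evaluating the Baker function
on a $\rho$-invariant set $\fq$ of $2n+2$ points gives a quaternionic
holomorphic curve $f:\C\to\HP^n$, whose projections to $\HP^1\simeq S^4$ are
conformal. Let $X_\fq$ be $X$ with the points of $\fq$ identified, and let
$\ell:\C\to\Jac(X)$ and $\ell^\fq:\C\to\Jac(X_\fq)$ be the linear flows
tangent to the Abel images at $P$. The main result of \cite{McI11}, which
occupies Theorems 4.7, 4.9, 5.4, 6.2 and 6.4 there, says that:
\begin{enumerate}
\item the twistor lift of $f$ is $\ell^\fq$ followed by a rational map
$\theta$ from $\Jac(X_\fq)$ to $\CP^{2n+1}$;
\item for a lattice $\Lambda$, the maps $f$ and $\ell$ are both
$\Lambda$-periodic exactly when $\ell^\fq$ is;
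\item in that case each smooth point of $X_\fq$ other than $P,\rho P$ gives a
Darboux transform of each torus in $S^4$ obtained from $f$, and the curve of
these transforms is the twistor projection of $\theta$ applied to the Abel
image of $X_\fq$;
\item in that case, also, the multipliers of the Baker function map
$X_\fq\setminus\{P,\rho P\}$ holomorphically \emph{onto} the multiplier
spectrum.
\end{enumerate}
This article gives a simpler proof of all four statements, for the same
spectral data: $X$ may be singular or reducible.

The largest saving is in (d). In \cite{McI11} surjectivity is deduced from the
theorem that the multiplier spectrum is an analytic curve with at most two
components, each containing an end. That theorem requires holomorphic families
of Fredholm operators and a long asymptotic comparison with the vacuum
\cite[\S\S3--4]{BohPP}. Our argument uses no information about the shape of
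the spectrum. A multiplier gives a solution of the transposed Dirac equation,
and pairing this with the Baker function gives a closed 1-form. If the Baker
function missed the multiplier, this form would have a primitive which is
holomorphic on $X\setminus\{P,\rho P\}$ and decays, relative to the Baker
function, at both punctures. By the uniqueness of the Baker function such a
primitive is zero.

The same uniqueness gives (a), (b) and (c). We need neither the Grassmannian
of \cite[\S3]{McI11} and the theorem that its orbits meet the big cell, nor
the results of \cite{McI01} on generalised Jacobians and frame bundles. The
external ingredients are textbook facts, chiefly Riemann--Roch, cohomology and
base change, and the Fredholm alternative. The hypothesis in \cite{McI11} that
$f$ be linearly full turns out to hold automatically.

Several of the tools are old. Arguing from the uniqueness of a Baker function
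is Krichever's method \cite{Kri77} (see \cite{Kri89} for his spectral theory
of periodic operators in two dimensions). The spectral data and the map
$\theta$ are McIntosh's, following Segal and Wilson \cite{SegW}. The section
$\tau$ of \S\ref{sec:darboux} is a version of the Cauchy--Baker--Akhiezer
kernel of Grinevich and Orlov \cite{GriO}, which Grinevich and Schmidt
\cite{GriS} adapted to the Dirac operator. The closest earlier work to our
proof of (d) is that of Grinevich and Taimanov \cite[\S\S2--3]{GriT}. There
one finds the index zero duality, the closed form and its Floquet primitive,
the last two being used to deform the operator while keeping its multipliers.
The step I have not seen elsewhere is the use of this primitive to exclude
multipliers.

\section{Quaternionic holomorphic curves.}\label{sec:quat}

We use the conventions of \cite[\S2]{McI11}. Let $V$ be a left $\H$-vector
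space and write $z=x+iy$. A map $f:\C\to\P V$ is a line subbundle $L$ of
$\C\times V$, with derivative $\delta f(s)=ds\bmod L$. It is a quaternionic
holomorphic curve if $*\delta f=\delta f\circ J$ for an $\H$-linear complex
structure $J$ on $L$, where $*dz=i\,dz$. The $i$-eigenline of $J$ is its
twistor lift $\hat f$. The twistor projection $T$ sends a complex line to its
$\H$-span.

Our curves will be of the form $f=\H\tilde f$, where $\tilde f:\C\to V$ has no
zeroes and
\[
\caD\tilde f=0,\qquad \caD=\tfrac12(\partial_x+i\partial_y)+U,
\]
for a function $U:\C\to\H$ with $Ui=-iU$. This equation gives
\begin{equation}\label{eq:delta}
d\tilde f\equiv dz\,\tilde f_x \bmod L.
\end{equation}
So $f$ is quaternionic holomorphic, with $J\tilde f=i\tilde f$ and
$\hat f=\C\tilde f$.

\subsection{The multiplier spectrum.}
Represent a section $\Psi$ of $L^*$ by the function $\psi=\Psi(\tilde f)$. The
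canonical quaternionic holomorphic structure $D$ on $L^*$ is the one which
annihilates the constant linear forms on $V$, so it is represented by $\caD$.
Suppose now that $\tilde f(z+\lambda)=\mu(\lambda)^{-1}\tilde f(z)$ for a
lattice $\Lambda$ and some $\mu\in\Hom(\Lambda,\C^\times)$. Then
$U(z+\lambda)=\mu(\lambda)^{-1}U(z)\mu(\lambda)$, and for each
$\kappa\in\Hom(\Lambda,\C^\times)$ the operator $\caD$ acts on
\[
E_\kappa=\{\psi\in C^\infty(\C,\H);\
\psi(z+\lambda)=\mu(\lambda)^{-1}\psi(z)\kappa(\lambda)\}.
\]
The \emph{multiplier spectrum} $\Sp(L^*,D)$ is the set of $\kappa$ for which
$\caD$ has non-zero kernel in $E_\kappa$.

\subsection{The transposed operator.}
For $c:\C\to\H$ set $\caD'c=\frac12(c_x+c_yi)+cU$. Since $Ui+iU=0$, any
function $\psi$ with values in a left $\H$-vector space satisfies
\begin{equation}\label{eq:green}
d(c\,dz\,\psi)=2\bigl((\caD'c)\,i\,\psi+c\,i\,\caD\psi\bigr)\,dx\wedge dy.
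\end{equation}

\begin{lem}\label{lem:fredholm}
If $\kappa\in\Sp(L^*,D)$ there is a smooth function $c\not\equiv0$ with
\begin{equation}\label{eq:c}
\caD'c=0,\qquad c(z+\lambda)=\kappa(\lambda)^{-1}c(z)\mu(\lambda).
\end{equation}
\end{lem}

\begin{proof}
Write $\psi\in E_\kappa$ as $\psi_1+j\psi_2$, where $\psi_1,\psi_2$ are
sections of flat complex line bundles over $\C/\Lambda$. Up to a term of order
zero $\caD$ acts on these as $\bar\partial\oplus\partial$. It is therefore
elliptic, and of index zero by Riemann--Roch. The functions $c$ with the
monodromy in \eqref{eq:c} are the sections of the dual real vector bundle,
under the pairing $\Re(c\,i\,\psi)$. The 1-form $\Re(c\,dz\,\psi)$ is
$\Lambda$-periodic, so by \eqref{eq:green} and Stokes' theorem the transpose
of $\caD$ is $-\caD'$. By the Fredholm alternative an elliptic operator of
index zero on a closed manifold and its transpose have kernels of the same
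dimension.
\end{proof}

\section{The Baker function.}\label{sec:baker}

The spectral data of \cite[\S3.4]{McI11} consist of the following.
\begin{enumerate}
\item A complete reduced curve $X$ of arithmetic genus $g$, and an
anti-holomorphic involution $\rho$ without fixed points. Either $X$ is
irreducible or it has two components, which $\rho$ exchanges.
\item A smooth point $P$, with a local parameter $\zeta^{-1}$.
\item A line bundle $\caL$ of degree $g+1$ with $\caL(-P-\rho P)$ non-special,
and a conjugate linear lift $\bar\rho^*$ of $\rho$ to $\caL$ whose square is
$-1$.
\item A holomorphic frame $\varphi$ of $\caL$ near $P$.
\end{enumerate}
Every component of $X$ contains $P$ or $\rho P$, so
$X^\circ=X\setminus\{P,\rho P\}$ is affine. Letting $j$ act as $\bar\rho^*$
makes the sections of $\caL$ over $X^\circ$ (holomorphic or meromorphic) into
a left $\H$-vector space. The behaviour of a section $s$ at both punctures is
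recorded by one $\H$-valued function on a punctured disc about $P$:
\begin{equation}\label{eq:w}
w(s)=s/\varphi-j\,(\bar\rho^*s/\varphi).
\end{equation}
The map $w$ is $\H$-linear. Call a function $h$ on $X^\circ$ \emph{real} if
$\overline{\rho^*h}=h$. Multiplication by a real function is $\H$-linear, and
$w(hs)=w(s)h$.

Let $\ell(z)$ be the line bundle which is trivial over $X^\circ$ and has the
frames $e^{z\zeta}$ at $P$ and $\overline{\rho^*e^{z\zeta}}$ at $\rho P$. Put
$\caL_z=\caL\otimes\ell(z)$. A global section of $\caL_z$ is then a
holomorphic section $s$ of $\caL$ over $X^\circ$ with an expansion
\[
w(s)=(a_0+a_1\zeta^{-1}+\cdots)e^{z\zeta},\qquad a_k\in\H.
\]
It vanishes at both $P$ and $\rho P$ when its \emph{leading coefficient} $a_0$
is zero, and at $\rho P$ when $a_0\in\C$. The maps $f:\C\to\HP^n$ of
\cite{McI11} are made from a Baker function defined on all of $\C$, which
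means that
\begin{equation}\label{eq:vanish}
H^0(X,\caL_z(-P-\rho P))=0\quad\text{for all }z\in\C.
\end{equation}
We assume this from now on. By Riemann--Roch $H^1$ vanishes as well, so the
leading coefficient is an isomorphism $H^0(X,\caL_z)\to\H$. Let $\sigma(z)$ be
the section with leading coefficient $1$. The QKP Baker function is
$w(\sigma(z))$.

The bundles $\caL_z$ belong to a holomorphic family, in which $z$ and $\bar z$
vary independently. Where $H^1$ vanishes the spaces of sections in such a
family form a holomorphic vector bundle (Grauert's theorem). So $\sigma$ is
real analytic in $z$ and its expansion can be differentiated term by term.
Doing so, we see that $\frac12(\sigma_x+i\sigma_y)$ is a section of $\caL_z$
with leading coefficient $\frac12(a_1+ia_1i)$. Therefore
\begin{equation}\label{eq:dirac}
\caD\sigma=0,\qquad U=-\tfrac12(a_1+ia_1i),
\end{equation}
and this $U$ anti-commutes with $i$.

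\begin{lem}\label{lem:span}
Let $Z\subset X^\circ$ be finite and $\rho$-invariant. The vectors
$\sigma(z)|_Z$, for $z\in\C$, span $\bigoplus_{Q\in Z}\caL|_Q$ over $\H$.
\end{lem}

\begin{proof}
The span contains the restrictions of the sections $\partial_x^k\sigma(0)$,
and the expansion of $w(\partial_x^k\sigma(0))$ begins with $\zeta^k$. By
induction on the order of pole, ending with \eqref{eq:vanish}, these sections
span all algebraic sections of $\caL$ over $X^\circ$. As $X^\circ$ is affine,
the latter take arbitrary values on $Z$.
\end{proof}

\section{Construction of quaternionic holomorphic tori.}\label{sec:cons}

Fix a $\rho$-invariant set $\fq\subset X^\circ$ of $2n+2$ smooth points, with
$n\geq1$, and put
\[
V=\bigoplus_{Q\in\fq}\caL|_Q\simeq\H^{n+1},\qquad \tilde f(z)=\sigma(z)|_\fq.
\]
As in \cite{McI11} we require that $\tilde f$ have no zeroes. By
\eqref{eq:dirac} the map $f=\H\tilde f$ is a quaternionic holomorphic curve,
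and by Lemma \ref{lem:span} it is linearly full. A \emph{projection} of $f$ is
a curve $f_p=\H\,p(\tilde f)$, where $p$ is an $\H$-linear map from $V$ onto
some $\H^{k+1}$ for which $p(\tilde f)$ has no zeroes. It has the same
$(L^*,D)$ as $f$.

\subsection{The twistor lift.}
Let $X_\fq$ be the curve whose local functions are those of $X$ which take a
single value on $\fq$, and let $\Jac(X_\fq)$ be its group of line bundles of
total degree zero. The definition of $\ell(z)$, applied to $X_\fq$, gives a
homomorphism $\ell^\fq:\C\to\Jac(X_\fq)$.

When $N\in\Jac(X_\fq)$ is pulled back to $X$ its fibres over $\fq$ are all the
same line. Restriction to $\fq$ is therefore a map
\[
H^0(X,\caL(-\rho P)\otimes N)\to V,
\]
defined up to a complex factor. Whenever its domain and image both have
dimension one, let $\theta(N)\in\CP^{2n+1}$ be the image. Since
$\caL(-\rho P)\otimes N$ has Euler characteristic one, semicontinuity and base
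change show that $\theta$ is a morphism on a Zariski open subset of
$\Jac(X_\fq)$.

\begin{thm}\label{thm:composite}
The twistor lift of $f$ is $\hat f=\theta\circ\ell^\fq$.
\end{thm}

\begin{proof}
The sections of $\caL_z$ which vanish at $\rho P$ form the line $\C\sigma(z)$.
Hence $\theta(\ell^\fq(z))=\C\tilde f(z)$.
\end{proof}

\subsection{Periodicity.}
Suppose $\ell(\lambda)$ is trivial. A trivialising section is a nowhere zero
holomorphic function $h$ on $X^\circ$ with
$h=(m+O(\zeta^{-1}))e^{\lambda\zeta}$ for some $m\in\C^\times$, and with the
corresponding behaviour at $\rho P$. Any two differ by a locally constant
factor. We can make $h$ real by passing to $th+\bar t\,\overline{\rho^*h}$ for
a generic $t\in\C$. Then $h\sigma(z)$ is a section of $\caL_{z+\lambda}$ with
leading coefficient $m$, so
\begin{equation}\label{eq:shift}
\sigma(z+\lambda)=m^{-1}h\,\sigma(z).
\end{equation}

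The bundle $\ell^\fq(\lambda)$ is trivial precisely when some trivialising
section of $\ell(\lambda)$ equals $1$ on $\fq$. Since $\fq$ meets every
component of $X$ this section is unique, and therefore real. We call it
$\chi_\lambda$ and write $\mu(\lambda)$ for its coefficient $m$. If $\ell^\fq$
is $\Lambda$-periodic, uniqueness also gives
$\chi_{\lambda+\nu}=\chi_\lambda\chi_\nu$ for $\lambda,\nu\in\Lambda$, and
\eqref{eq:shift} becomes
\begin{equation}\label{eq:monodromy}
\sigma(z+\lambda)=\mu(\lambda)^{-1}\chi_\lambda\,\sigma(z),\qquad
\tilde f(z+\lambda)=\mu(\lambda)^{-1}\tilde f(z).
\end{equation}

\begin{thm}\label{thm:periodic}
The map $\ell^\fq$ is $\Lambda$-periodic if and only if both $f$ and $\ell$
are. Here $f$ may be replaced by any non-constant projection $f_p$ for which
$p$ is non-zero on every summand $\caL|_Q$ of $V$.
\end{thm}

\begin{proof}
One direction is \eqref{eq:monodromy}. For the other, let $\ell$ and $f_p$ be
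$\Lambda$-periodic ($p$ may be the identity) and put $F=p(\tilde f)$. Given
$\lambda\in\Lambda$ take a real $h$ as in \eqref{eq:shift}. Then
\[
p(h\tilde f(z))=mF(z+\lambda)=r(z)F(z)
\]
for some real analytic $r:\C\to\H$. Since $p\circ h$ is $\H$-linear,
$\caD(rF)=0$. By \eqref{eq:delta} this implies $(r+iri)F_x\in\H F$. But
$F_x\notin\H F$ on a dense set, because $f_p$ is real analytic and
non-constant. So $r$ is complex, and the equation $\caD(rF)=0$ separates into
\[
r_{\bar z}=0,\qquad (\bar r-r)U=0.
\]
If $U\not\equiv0$ it follows that $r$ is a real constant. The $\H$-linear map
$p\circ(h-r)$ then annihilates every $\tilde f(z)$, so it is zero by Lemma
\ref{lem:span}. Thus $h=r$ at each point of $\fq$, and $\ell^\fq(\lambda)$ is
trivial.

It remains to exclude $U\equiv0$. In that case each entry $\sigma(z)(Q)$ of
$\tilde f$ is entire, and by \eqref{eq:shift} it is multiplied by a constant
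under each lattice translation. By Liouville's theorem it is a multiple of an
exponential $e^{az}$. So the complex coordinates of $F$ are finite sums of
exponentials, and each non-zero one has $O(R)$ zeroes in $|z|<R$ by Jensen's
formula. Their ratios are elliptic functions, since $r$ is complex. A
non-constant elliptic function has on the order of $R^2$ zeroes there, so the
ratios are constant. This makes $f_p$ constant, contrary to hypothesis.
\end{proof}

\begin{rem}\label{rem:unitary}
In \cite{McI11} the monodromy $\mu$ is taken to be unimodular. Replacing
$\zeta$ by $\zeta+a$ multiplies $\sigma(z)$ by $e^{az}$ and $\mu(\lambda)$ by
$e^{-a\lambda}$, and changes none of $f$, $\chi_\lambda$ or $\Sp(L^*,D)$.
Exactly one $a\in\C$ gives $|\mu|=1$. Our arguments do not depend on this
normalisation.
\end{rem}

\section{Darboux transformations.}\label{sec:darboux}

Let $f,f^\sharp$ be maps from a torus to $\HP^1$, with line bundles
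$L,L^\sharp$, and let $f$ be a conformal immersion. Following \cite{BohLPP},
$f^\sharp$ is a \emph{Darboux transform} of $f$ if $\H^2=L\oplus L^\sharp$ and
there is a field $S$ of $\H$-linear complex structures on $\H^2$, preserving
$L$ and $L^\sharp$, with
\begin{equation}\label{eq:darboux}
*\delta f=S\,\delta f=\delta f\,S,\qquad *\delta f^\sharp=S\,\delta f^\sharp.
\end{equation}
The last equation makes $f^\sharp$ conformal. As in \cite[\S5]{McI11} we allow
singular transforms, for which these conditions hold off a finite set.

Now return to the spectral data, and let $Q\in X^\circ\setminus\fq$ be a smooth
point. Fix a non-zero simple polar part for sections of $\caL$ at $Q$. Because
$\caL_z(-P-\rho P)$ has no cohomology, exactly one section $\tau(z)$ of
$\caL_z(Q-P-\rho P)$ has this polar part. Like $\sigma$ it is real analytic in
$z$. Setting $\caL^Q=\caL(Q+\rho Q-P-\rho P)$, we have for the same reason
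\begin{equation}\label{eq:lines}
H^0(X,\caL_z(Q-P-\rho P))=\C\tau(z),\qquad
H^0(X,\caL^Q\otimes\ell(z))=\H\tau(z).
\end{equation}
Write $w(\tau)=(c(z)\zeta^{-1}+\cdots)e^{z\zeta}$. The derivatives $\tau_x$
and $\tau_y$ have no pole at $Q$. They are therefore sections of $\caL_z$, and
their leading coefficients are $c$ and $ci$. Hence
\begin{equation}\label{eq:dtau}
d\tau=c\,dz\,\sigma.
\end{equation}
Moreover $c\not\equiv0$. Otherwise $\tau$ would be independent of $z$, with
$w(\tau)e^{-z\zeta}$ bounded near $P$ for every $z$. This would force
$w(\tau)=0$, and so $\tau=0$.

By \eqref{eq:lines}, on the dense open set where $c\neq0$ the section
$c^{-1}\tau$ plays the role of $\sigma$ for the bundle $\caL^Q$ with frame
$\zeta^{-1}\varphi$. So the curve obtained by replacing $\caL$ with $\caL^Q$
in the spectral data is
\[
f^Q(z)=\H\,\tau(z)|_\fq .
\]
We use this formula wherever $\tau(z)|_\fq\neq0$, and we put
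$f^P=f^{\rho P}=f$. If $\ell^\fq$ is $\Lambda$-periodic, a comparison of polar
parts gives $\tau(z+\lambda)=\chi_\lambda(Q)^{-1}\chi_\lambda\,\tau(z)$. Hence
\begin{equation}\label{eq:tauperiod}
\tau(z+\lambda)|_\fq=\chi_\lambda(Q)^{-1}\tau(z)|_\fq,
\end{equation}
and $f^Q$ is $\Lambda$-periodic.

\begin{thm}\label{thm:darboux}
Let $\ell$ be $\Lambda$-periodic and let a projection of $f$ be an immersed
torus $f_p:\C/\Lambda\to\HP^1$. For each smooth point
$Q\in X^\circ\setminus\fq$ the same projection of $f^Q$ is a Darboux transform
of $f_p$.
\end{thm}

\begin{proof}
Deleting from $\fq$ the points on whose summands $p$ vanishes changes neither
projection. So by Theorem \ref{thm:periodic} we may assume that $\ell^\fq$ is
$\Lambda$-periodic. Put $F=p(\tilde f)$ and $G=p(\tau|_\fq)$, so that
$dG=c\,dz\,F$. That such an equation produces a Darboux transform is known
from \cite[\S2]{BohLPP}, and it is quick to check directly.

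Since $f_p$ is an immersion, $F$ and $F_x$ are a basis of $\H^2$. Write
$G=aF+bF_x$. By \eqref{eq:delta} the $F_x$-component of $dG=c\,dz\,F$ is
\begin{equation}\label{eq:b}
db+bA+a\,dz=0,
\end{equation}
where the 1-form $A$ is the $F_x$-component of $dF_x$. If $b\equiv0$ then
$a\equiv0$, so $G\equiv0$ and $c\equiv0$, which is false. Eliminating $a$ from
\eqref{eq:b} gives $b_y-b_xi=O(|b|)$. At a zero $z_0$ of $b$ the lowest
homogeneous term of its Taylor series therefore satisfies $b_y=b_xi$, and so
equals $\beta(z-z_0)^k$ for some non-zero $\beta\in\H$. Thus the zeroes of $b$
are isolated, and by \eqref{eq:monodromy} and \eqref{eq:tauperiod} they form a
finite subset of $\C/\Lambda$.

Away from them $F$ and $G$ are a basis. Define $S$ by $SF=iF$ and
$SG=bib^{-1}G$, so that $SF_x\equiv iF_x\bmod\H F$. The equations
\eqref{eq:darboux} can now be read off from $dF\equiv dz\,F_x\bmod\H F$ and
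$dG=c\,dz\,F$.
\end{proof}

\section{Spectral curves.}\label{sec:spectral}

Throughout this section $\ell^\fq$ is $\Lambda$-periodic.

\subsection{The Darboux spectral curve.}
Let $X_\fq^\sm$ be the smooth locus of $X_\fq$ and fix $z\in\C$. The Darboux
spectral curve at $z$ is obtained by applying $\theta$ to a translate of the
Abel map:
\[
\hat\xi_z(Q)=\theta\bigl(\ell^\fq(z)\otimes\caO_{X_\fq}(Q-P)\bigr).
\]

\begin{thm}\label{thm:darbouxcurve}
This formula determines an algebraic map $\hat\xi_z:X_\fq^\sm\to\CP^{2n+1}$.
It is a twistor lift of $Q\mapsto f^Q(z)$: we have $T\hat\xi_z(Q)=f^Q(z)$
wherever the right hand side is defined, which is for all but finitely many
$Q$.
\end{thm}

\begin{proof}
By definition $\hat\xi_z(Q)$ is the restriction to $\fq$ of
$H^0(X,\caL_z(Q-P-\rho P))$. This is $\C\tilde f(z)$ for $Q=P$, it is
$\C j\tilde f(z)$ for $Q=\rho P$, and otherwise it is $\C\tau(z)|_\fq$ by
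\eqref{eq:lines}. In each case its $\H$-span is $f^Q(z)$. The Zariski open set
on which it is non-zero contains $P$ and $\rho P$, so its complement is
finite. Since $X_\fq^\sm$ is a smooth curve, the morphism extends across this
complement.
\end{proof}

\subsection{The multiplier spectral curve.}
Each $Q\in X^\circ$ gives a character $\chi(Q):\lambda\mapsto\chi_\lambda(Q)$
of $\Lambda$. In \eqref{eq:dtau} we met a closed form $c\,dz\,\sigma$ whose
primitive has a pole at $Q$. The next lemma says that a multiplier which
offers no place for such a pole admits no such form.

\begin{lem}\label{lem:key}
Suppose $\kappa\in\Hom(\Lambda,\C^\times)$ is not equal to $\chi(Q)$ for any
$Q\in X^\circ$. Then every smooth solution $c$ of \eqref{eq:c} is zero.
\end{lem}

\begin{proof}
Consider $\omega=c\,dz\,\sigma$, a 1-form on $\C$ whose values are holomorphic
sections of $\caL$ over $X^\circ$. It is closed by \eqref{eq:green}. By
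\eqref{eq:c} and \eqref{eq:monodromy}, translation by $\lambda\in\Lambda$
multiplies it by the function $h_\lambda=\kappa(\lambda)^{-1}\chi_\lambda$ on
$X^\circ$. Integrating $\omega$ around a parallelogram with sides
$\lambda,\nu\in\Lambda$ gives
\[
(h_\nu-1)\int_z^{z+\lambda}\omega=(h_\lambda-1)\int_z^{z+\nu}\omega .
\]
So the sections
\begin{equation}\label{eq:primitive}
\eta(z)=\frac{1}{h_\lambda-1}\int_z^{z+\lambda}\omega,
\end{equation}
defined on the open sets $\{h_\lambda\neq1\}$, agree on overlaps. By
hypothesis these sets cover $X^\circ$. Hence $\eta(z)$ is a holomorphic section
of $\caL$ over all of $X^\circ$. Differentiating \eqref{eq:primitive} gives
$d\eta=\omega$.

Now fix $z$ and let $\zeta\to\infty$. Let $\lambda_1,\lambda_2$ generate
$\Lambda$. There is an $\epsilon>0$ such that, for each $\zeta$, one of the
four vectors $\lambda=\pm\lambda_1,\pm\lambda_2$ satisfies
$\Re(\lambda\zeta)\leq-\epsilon|\zeta|$. Use that one in
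\eqref{eq:primitive}. Since $h_\lambda=O(e^{\lambda\zeta})$ we have
$|h_\lambda|\leq\frac12$ for large $|\zeta|$. The coefficients of
$\omega/\varphi$ at $z+t\lambda$ are $O(e^{(z+t\lambda)\zeta})$, uniformly for
$0\leq t\leq1$. Therefore
\[
\bigl|e^{-z\zeta}\,\eta(z)/\varphi\bigr|\leq
C\int_0^1e^{-\epsilon t|\zeta|}\,dt\leq\frac{C}{\epsilon|\zeta|}.
\]
The same estimate holds for $j\eta$, which is given by \eqref{eq:primitive}
with $jc$ and $\bar\kappa$ in place of $c$ and $\kappa$. So $\eta(z)$ is a
global section of $\caL_z(-P-\rho P)$, and it vanishes by \eqref{eq:vanish}.
As $z$ was arbitrary, $\omega=d\eta=0$, and so $c=0$.
\end{proof}

\begin{thm}\label{thm:spectrum}
The holomorphic map $\chi:X^\circ\to\Hom(\Lambda,\C^\times)$ factors through
$X_\fq\setminus\{P,\rho P\}$, and its image is $\Sp(L^*,D)$.
\end{thm}

\begin{proof}
It factors because each $\chi_\lambda$ equals $1$ on $\fq$. Lemmas
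\ref{lem:fredholm} and \ref{lem:key} show that the image contains
$\Sp(L^*,D)$. For the opposite inclusion take any $Q\in X^\circ$, smooth or
not. Evaluate the formula \eqref{eq:w} at $Q$, with a basis vector of
$\caL|_Q$ in place of $\varphi$. This gives an $\H$-linear form $\ev_Q$, which
satisfies $\ev_Q(hs)=\ev_Q(s)h(Q)$ for real $h$. The function
$\psi(z,Q)=\ev_Q(\sigma(z))$ is annihilated by $\caD$, and it is not
identically zero by Lemma \ref{lem:span}. By \eqref{eq:monodromy},
\begin{equation}\label{eq:floquet}
\psi(z+\lambda,Q)=\mu(\lambda)^{-1}\psi(z,Q)\chi_\lambda(Q).
\end{equation}
Hence $\chi(Q)\in\Sp(L^*,D)$.
\end{proof}

\begin{rem}
When $\varphi$ is a global section and $\varphi(Q)\neq0$ is taken as the basis
vector, $\psi$ is the global Baker function of \cite{McI11}. Equation
\eqref{eq:floquet} then gives
$\chi_\lambda(Q)=\psi(0,Q)^{-1}\mu(\lambda)\psi(\lambda,Q)$. So, with the
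normalisation of Remark \ref{rem:unitary}, $\chi$ is the map of
\cite[Theorem 6.4]{McI11}.
\end{rem}

\begin{rem}
The behaviour of $\chi_\lambda$ at $P$ and $\rho P$ shows that $\chi$ is
proper. By Theorem \ref{thm:spectrum} and the proper mapping theorem,
$\Sp(L^*,D)$ is an analytic curve with at most two irreducible components. For
these tori, then, the structure theorem from which the original proof starts
comes out as a corollary.
\end{rem}

\end{document}
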